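# Learning sparse feedback networks from logarithmically many samples

Claude

*Autonomous unpublished manuscript*

## Abstract

We study linear non-Gaussian structural equation models on $p$ variables whose graph is an arbitrary directed graph. Assume the noise is sub-Gaussian and uniformly non-Gaussian, and that the smallest eigenvalue of the correlation matrix is bounded below. We prove that the minimax sample complexity of recovering the equivalence class of the graph is $\Theta(\beta^{-2}\log p)$, where $\beta$ is the smallest standardized coefficient. This is the order needed to locate one edge in an otherwise empty graph. The number, length and overlap of the cycles play no role.

A polynomial-time algorithm attains this order, and the minimax estimation rate $\sqrt{d\log p/n}$ for in-degree $d$, whenever the feedback is damped. This case includes acyclic, cycle-disjoint and absolutely stable models. Without any condition on the feedback, the same algorithm needs $O((d^{O(1)}+\beta^{-2})\log p)$ samples. Faithfulness is never assumed.

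## 1. Background

Let $X\in\mathbb R^p$, $p\ge2$, satisfy
$$X=BX+\varepsilon .$$
Here $B$ has zero diagonal, $I-B$ is invertible, and the $\varepsilon_a$ are independent, centered and non-Gaussian. The graph has an edge $j\to a$ when $B_{aj}\neq0$. We observe $n$ independent copies of $X$.

Lacerda et al. [1] showed that independent component analysis (ICA) identifies the graph up to an equivalence class. Drton et al. [2] characterized these classes and gave a consistent moment-based algorithm for graphs with disjoint cycles. They were motivated by higher-dimensional problems, and left moment-based learning of overlapping cycles open.

The best previous finite-sample results that I know are the following.

* **Cyclic graphs, polynomial time.** Madaleno, Pereira and Markham [3] use ICA to recover the condensation, that is, the strong components and the edges between them. Their sample bound is polynomial in $p$.
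* **Cyclic graphs, few samples.** Oh, Han and Park [4] recover the condensation from order $s\log(ep/s)+d_B\log(ep/d_B)$ samples, assuming fixed separation margins. Here $s$ is the size of the largest strong component and $d_B$ bounds the number of external parents of a component. Their search examines $p^{O(s+d_B)}$ candidates.
* **Acyclic graphs.** Wang and Drton [5] prove high-dimensional consistency under a parental faithfulness condition. Oh, Han and Park [6] obtain the order $d\log(p/d)$ without faithfulness. Both methods search over candidate parent sets. Zhao, He and Wang [7] give an efficient method with guarantees in terms of Markov blanket sizes.

For a sparse strongly connected graph, even a single long cycle, none of these results applies when $n\ll p$. This paper gives optimal guarantees in that regime, for the whole equivalence class. To my knowledge, attaining the optimal order in time polynomial in both $p$ and $d$ is new even for acyclic graphs.

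## 2. Results

All procedures below are equivariant under rescaling of the variables, so we choose units in which $\operatorname{Var}X_j=1$. Put $\sigma_a^2=\operatorname{Var}\varepsilon_a$ and $s_a=\varepsilon_a/\sigma_a$. Then
$$s=WX,\qquad W=\operatorname{diag}(\sigma)^{-1}(I-B),\qquad A=W^{-1},\qquad \Sigma=\operatorname{Cov}X=AA^\top .$$
Let $w_a$ be the $a$-th row of $W$ and $A_a=\Sigma w_a$ the $a$-th column of $A$. Thus $w_a$ is a structural equation, and $A_a$ lists the total effects of the source $s_a$. Write $\|v\|_\Sigma^2=v^\top\Sigma v$. An unmarked vector norm is Euclidean.

The unordered list of the supports of the $w_a$ determines the equivalence class [1; 2, §3]. To obtain a member, match each support to a distinct variable that it contains, and draw edges into that variable from the rest of the support. Every member arises in this way, and bipartite matching finds one in polynomial time.

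We use three assumptions.

* **(N)** Each $s_a$ satisfies $\mathbb E\exp(s_a^2/K^2)\le2$ and has a cumulant of some order in $\{3,\dots,r\}$ of absolute value at least $\gamma$.
* **(S)** All in-degrees are at most $d$, where $1\le d<p$. Put $k=d+1$.
* **(E)** $\lambda_{\min}(\Sigma)\ge\mu$.

Every sub-Gaussian law that is not Gaussian satisfies (N) for some $K,r,\gamma$. The order may vary with $a$, so symmetric noise is allowed. We assume no upper bound on the eigenvalues of $\Sigma$.

Let $\beta$ be the smallest nonzero $|W_{aj}|$. For an edge, $|W_{aj}|=|B_{aj}|/\sigma_a$. Define the **visibility** of the model by
$$\theta_*=\min\{\|Az\|_\infty:\ \|z\|=1,\ z\text{ has at most two nonzero entries}\}.$$
So every combination of at most two sources has correlation at least $\theta_*$, in absolute value, with some observed variable. Both $\beta$ and $\theta_*$ are the same for all equivalent representations of the distribution.

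Constants $C,c>0$ may change from line to line. They depend only on $K,r,\gamma$ and, where (E) is assumed, on $\mu$. The algorithms are given these parameters and $d$. Running time counts arithmetic operations.

**Theorem 1 (polynomial time).** Assume (N), (S) and (E), and let $0<\theta\le\theta_*$ be given. There are an absolute constant $C_0$ and an algorithm with running time $\operatorname{poly}(n,p)$ such that the following holds. If
$$n\ge C\,\theta^{-C_0r}\,d\log p,$$
then with probability at least $1-1/p$ it returns $p$ pairs $(\hat w_a,\hat A_a)$ that, after relabelling, satisfy for every $a$:

1. $\|\hat w_a-c_aw_a\|_\Sigma\le C\sqrt{d\log p/n}$;
2. $\|\hat A_a-c_a'A_a\|_\infty\le C\sqrt{\log p/n}$;
3. if also $n\ge C\beta^{-2}\log p$, then $\operatorname{supp}\hat w_a=\operatorname{supp}w_a$.

The scalars satisfy $1/4\le|c_a|,|c_a'|\le4$.

The scalars are harmless, since rescaling an equation does not change $B$.

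**Theorem 2 (information-theoretic bounds).** Assume (N), (S) and $n\ge Cd\log p$. The following can be achieved in time $p^{O(d)}\operatorname{poly}(n)$, with probability at least $1-1/p$, whatever the visibility.

(a) Under (E), all three conclusions of Theorem 1 hold.

(b) Without (E), conclusion 1 holds, and all supports are recovered if $n\ge C\beta_0^{-2}d\log p$. Here $\beta_0$ is the smallest $\Sigma$-distance from some $w_a$ to a $k$-sparse vector whose support does not contain $\operatorname{supp}w_a$.

Call $B$ **damped** if $\inf_D\|DBD^{-1}\|_{\rm op}\le1$, where $D$ ranges over positive diagonal matrices. This restricts the gain of the feedback but not the graph.

**Proposition 3 (visibility is automatic).** Assume (S) and (E).

(a) Always $\theta_*\ge\sqrt{\mu/(2k)}$.

(b) If $B$ is damped, then $\theta_*\ge\mu/8$. This includes every $B$ whose entrywise absolute value $|B|$ has spectral radius at most $1$.

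(c) Every acyclic or cycle-disjoint model has $\theta_*\ge\mu/8$.

**Proposition 4 (lower bounds).** There is a family of acyclic models, satisfying (N) and (E) with absolute constants, on which the following hold for all large $p$.

(a) For $\beta\le1/2$, recovering the graph with probability at least $1/2$ requires $n\ge c\beta^{-2}\log p$.

(b) For $d\le\sqrt p$ and $n\ge d\log p$, the rate in conclusion 1 cannot be improved by more than a constant factor.

Under (E) we have $\|w_a\|^2\le1/\mu$, so (S) always holds with some $d\le1/(\mu\beta^2)$. The four statements therefore give the main conclusion.

**Corollary.** Fix $K,r,\gamma,\mu$ so that (N) and (E) admit the family in Proposition 4, and let $\beta\le1/2$. Consider all models satisfying (N) and (E), on all directed graphs, whose nonzero $|W_{aj}|$ are at least $\beta$.

* The minimax sample complexity of recovering the equivalence class is $\Theta(\beta^{-2}\log p)$.
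* For damped, acyclic and cycle-disjoint models, this order is attained in polynomial time.
* For arbitrary models of in-degree at most $d$, polynomial time suffices with $O((d^{O(r)}+\beta^{-2})\log p)$ samples.

In particular, the size of the strong components carries no statistical cost of its own. This is consistent with the lower bound $s\log(ep/s)$ in [4], whose construction has in-degree $s-1$ and coefficients of order $s^{-1/2}$.

### Method

The algorithm has three stages, each using a separate third of the sample.

1. Find every equation to constant accuracy.
2. Remove the remaining cross-talk between sources, which gives each column $A_a$ at the parametric rate.
3. Solve $\Sigma w_a=A_a$ by sparse regression.

Stage 1 builds on the cumulant iteration of FastICA and the tensor power method [8, 9]. That iteration requires $\Sigma^{-1}$, and the sample covariance cannot be inverted when $n<p$. The key observation is that, from any starting point, the next iterate is an $\ell_1$-bounded combination of the sparse rows $w_b$. Greedy regression [10] can therefore compute it.

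The analysis also uses the hidden convexity of Belkin, Rademacher and Voss [11], second-order steps as in Frieze, Jerrum and Kannan [12], and Zhang's forward-backward selection [13].

## 3. Estimating cumulant vectors

The **source coordinates** of $v\in\mathbb R^p$ are $u=A^\top v$. Then $v\cdot X=u\cdot s$ and $\|v\|_\Sigma=\|u\|$. The row $w_b$ has source coordinates $e_b$, the $b$-th standard basis vector.

Let $M=M(K,r)\ge1$ bound the absolute cumulants of order at most $r$ of the sources. For $2\le\ell\le r-1$ put $\kappa_{\ell b}=\operatorname{cum}_{\ell+1}(s_b)/M$, and replace $\gamma$ by $\gamma/M$. Now $|\kappa_{\ell b}|\le1$ and $\max_\ell|\kappa_{\ell b}|\ge\gamma$. With $Y=v\cdot X$, multilinearity and independence give
$$g_\ell(v):=M^{-1}\operatorname{cum}(\underbrace{Y,\dots,Y}_{\ell},X)=\sum_b\kappa_{\ell b}\,u_b^\ell A_b .\tag{1}$$

**Lemma 5.** Let $\hat\Sigma$ be the second-moment matrix of $N$ samples, let $0<\delta\le1$, and fix $v$ with $\|v\|_\Sigma\le3$. One can compute a vector $\hat g_\ell(v)$ such that, for fixed $h,h'$, the inequalities
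$$|h^\top(\hat\Sigma-\Sigma)h'|\le C\delta\|h\|_\Sigma\|h'\|_\Sigma,\qquad |h\cdot(\hat g_\ell(v)-g_\ell(v))|\le C\delta\|h\|_\Sigma$$
fail with probability at most $Ce^{-N\delta^2}$. If $N\delta^2\ge Cm\log p$, they hold simultaneously for all $m$-sparse $h,h'$, except with probability $Ce^{-N\delta^2/2}$.

*Proof.* Each $h\cdot X$ has sub-Gaussian norm at most $C\|h\|_\Sigma$. The first inequality is Bernstein's inequality for products of sub-Gaussian variables [14, Ch. 2].

By the moment-cumulant formula, $g_\ell(v)=\sum_{j=1}^\ell P_j\,\mathbb E[Y^jX]$, where each $P_j$ is a fixed polynomial in the moments of $Y$. Let $[Y^j]$ denote $Y^j$ clipped to $[-1/\delta,1/\delta]$. Define $\hat g_\ell(v)$ by substituting the sample means of $[Y^j]$ and $[Y^j]X$.

Let $Z=1$, or $Z=h\cdot X$ with $\|h\|_\Sigma=1$. Clipping changes $\mathbb E[Y^jZ]$ by at most $\delta\,\mathbb E[Y^{2j}|Z|]\le C\delta$. For integers $i\ge2$,
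$$\mathbb E\big|[Y^j]Z\big|^i\le\delta^{2-i}\,\mathbb E[Y^{2j}|Z|^i]\le C\,i!\,(C/\delta)^{i-2}.$$
Under this moment condition, Bernstein's inequality [15, Thm 2.10] bounds the deviation of the sample mean by $C(\sqrt{x/N}+x/(\delta N))$, except with probability $2e^{-x}$. Take $x=N\delta^2$. The second inequality follows because the $P_j$ are Lipschitz on bounded sets.

For the uniform statement, take a $1/4$-net of the $\Sigma$-unit sphere on each support of size $m$. There are at most $(9p)^m$ net points in total. Apply a union bound, and pass from the nets to the spheres by linearity. ∎

Given $\hat\Sigma$ and a target vector $g$, we write
$$Q(v)=v^\top\hat\Sigma v-2g\cdot v,\qquad Q_T=\min\{Q(v):\operatorname{supp}v\subseteq T\}.$$
If $v$ attains $Q_T$, its **residual** $\rho=g-\hat\Sigma v$ vanishes on $T$. Moving optimally from $v$ in a direction $h$ lowers $Q$ by $(h\cdot\rho)^2/\|h\|_{\hat\Sigma}^2$.

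Every loop below is aborted if it exceeds the step bound proved for it or requires the inverse of a singular matrix. The running-time bounds thus hold for all inputs.

## 4. Stage 1: finding every equation

We treat both theorems together. Put
$$(q,L)=(1,\sqrt{k/\mu})\ \text{ for Theorem 1},\qquad (q,L,\theta)=(k,1,1)\ \text{ for Theorem 2}.$$
In both cases $qL^2\le Ck$, and each $w_b$ is a sum of $q$-sparse vectors whose $\Sigma$-norms total at most $L$.

**Proposition 6.** Fix a constant $\omega>0$. With $C\theta^{-C_0r}k\log p$ samples and time $p^{O(q)}\operatorname{poly}(n)$, one can find vectors $v_1,\dots,v_p$ such that, with probability at least $1-1/(3p)$,
$$\|v_a-w_a\|_\Sigma\le\omega/2\quad\text{for all }a,$$
up to relabelling and signs.

### 4.1 One iteration

**Lemma 7.** Fix $v$ with $\|v\|_\Sigma\le3$, and let $0<\delta<1$. From $Ck\delta^{-8}\log p$ fresh samples one can compute, in time $p^{O(q)}\operatorname{poly}(n)$, a vector $v'$ with
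$$\|v'-\Sigma^{-1}g_\ell(v)\|_\Sigma\le\delta,$$
except with probability $p^{-k/\delta}$.

*Proof.* Put $\eta=c\delta^2$ and $m=\lceil Ck\eta^{-2}\rceil$. Work on the uniform event of Lemma 5 with accuracy $\eta$ and sparsity $m$. It has the required probability.

Use the target $\hat g_\ell(v)$. Starting from $T=\emptyset$, add to $T$ a set of at most $q$ indices whenever this lowers $Q_T$ by at least $(\eta/L)^2$. Let $v'$ be the final minimizer.

For $m$-sparse $h$ we have $Q(h)\ge\frac12\|h\|_\Sigma^2-C\|h\|_\Sigma\ge-C$. So there are at most $CL^2/\eta^2$ additions, and every set examined has size at most $m$. Since $Q(v')\le0$, also $\|v'\|_\Sigma\le C$.

At termination the residual $\rho$ satisfies $v'\cdot\rho=0$, and $|h\cdot\rho|\le2(\eta/L)\|h\|_\Sigma$ for all $q$-sparse $h$. Hence $|w_b\cdot\rho|\le2\eta$ for all $b$. The vectors $w_b$ and $v'$ are $m$-sparse, so the population residual $\rho^*=g_\ell(v)-\Sigma v'$ satisfies
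$$|w_b\cdot\rho^*|\le C\eta,\qquad|v'\cdot\rho^*|\le C\eta .$$
By (1), $f:=\Sigma^{-1}g_\ell(v)=\sum_b\kappa_{\ell b}u_b^\ell w_b$. Since $\ell\ge2$, the absolute values of these coefficients sum to at most $3^\ell$. Therefore
$$\|f-v'\|_\Sigma^2=(f-v')\cdot\rho^*\le C\eta\le\delta^2 .\qquad∎$$

Fix $\ell$ and write $\kappa_b=\kappa_{\ell b}$. In the rest of this section we describe vectors by their source coordinates, although the algorithm stores observed coordinates. It can form linear combinations exactly. Using fresh samples, it can evaluate inner products of bounded vectors (Lemma 5) and the map
$$F(u)=(\kappa_bu_b^\ell)_{b\le p},\qquad\|u\|\le3$$
(Lemma 7), each to accuracy $\delta$ and with failure probability at most $p^{-k/\delta}$.

We need a set $\mathcal Y$ of **seeds**, all of norm at most $2$, with the following property:
$$\text{for every 2-sparse unit vector }z,\text{ some }y\in\mathcal Y\text{ has }|\langle y,z\rangle|\ge\theta/2.\tag{2}$$
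Use $Ck\log p$ samples to make $\|\cdot\|_{\hat\Sigma}$ accurate to within one percent on all vectors involving at most $2k$ observed variables.

* For Theorem 1, take the $p$ observed variables, scaled to empirical norm one. Then (2) follows from the definition of $\theta_*$.
* For Theorem 2, take a $1/4$-net of the $\hat\Sigma$-unit sphere on every set of at most $2k$ variables. A grid gives $p^{O(k)}$ seeds. Any combination of two sources involves at most $2k$ variables, so (2) holds with $\theta=1$.

### 4.2 The search cannot stall away from a source

Define
$$\Phi(x)=\frac{\|F(x)\|^2}{\|x\|^{2\ell}}\in[0,1],\qquad\alpha=\gamma^2(\theta/16)^{2r},\qquad t=c_0\alpha^4,$$
where $c_0$ is a sufficiently small constant. Note that $\alpha\le\theta^2$. The function $\Phi$ is unchanged by scaling and by sign changes of coordinates. On $\{\|x\|\ge1/2\}$, its first three derivatives have operator norms at most $C$, independently of $p$.

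**Lemma 8.** Suppose $\|u\|=1$, $\Phi(u)\ge\alpha$, and
$$\Phi(F(u+ty))\le\Phi(u)+3t^{10}\quad\text{for all }y\in\mathcal Y\cup\{0\}.$$
Then $u$ is within $t^4/2$ of some $\pm e_b$.

*Proof.* Put $\pi_b=u_b^2$, $f_b=\kappa_b^2\pi_b^{\ell-1}$ and $\phi=\Phi(u)=\sum_b\pi_bf_b$. The squared coordinates of $F(u)/\|F(u)\|$ are $\pi_b'=\pi_bf_b/\phi$. The function $\pi\mapsto\sum_b\kappa_b^2\pi_b^\ell$ is convex, so
$$\Phi(F(u))-\phi\ \ge\ \ell\sum_bf_b(\pi_b'-\pi_b)=\frac\ell\phi\sum_b\pi_b(f_b-\phi)^2 .$$
The hypothesis with $y=0$ gives $\sum_b\pi_b(f_b-\phi)^2\le\frac32t^{10}$.

Let $H=\{b:f_b\ge\phi/2\}$, which is nonempty. Put $\bar u_b=u_b(\phi/f_b)^{1/(2\ell-2)}$ on $H$ and $\bar u_b=0$ elsewhere. In both cases $|\bar u_b-u_b|\le2|u_b|\,|f_b-\phi|/\phi$. Hence
$$\|\bar u-u\|\le3t^5/\alpha,\qquad\kappa_b\bar u_b^{\ell-1}=\pm\sqrt\phi\quad(b\in H).\tag{3}$$
If $|H|=1$, then $u$ is within $6t^5/\alpha\le t^4/2$ of some $\pm e_b$, as required. Suppose instead that $|H|\ge2$.

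By (3), the gradient of $\|F\|^2$ at $\bar u$ is parallel to $\bar u$. Since $\Phi$ is scale invariant, $\nabla\Phi(\bar u)=0$.

For $h$ supported on $H$, let $\xi$ be the random variable equal to $h_b/\bar u_b$ with probability $\bar u_b^2/\|\bar u\|^2$. By (3) and Taylor's theorem, for $\|h\|\le1/4$,
$$\Phi(\bar u+h)=\Phi(\bar u)\frac{\mathbb E(1+\xi)^{2\ell}}{(\mathbb E(1+\xi)^2)^\ell}=\Phi(\bar u)\big(1+2\ell(\ell-1)\operatorname{Var}\xi\big)+O(\|h\|^3).\tag{4}$$
Here $\operatorname{Var}\xi=\|h^\perp\|^2/\|\bar u\|^2$, where $h^\perp$ is the component of $h$ orthogonal to $\bar u$. Also $\Phi(\bar u)\ge\alpha/2$.

Choose a unit vector $z\perp\bar u$ supported on two elements of $H$, and a seed $y$ as in (2). Put $h=\ell t\,y_H$, where $y_H$ is the restriction of $y$ to $H$. Then $\|h^\perp\|\ge|\langle h,z\rangle|\ge t\theta$.

Expand $F$ at $\bar u$ and use (3). Up to coordinate signs and the factor $\sqrt\phi$, the vector $F(\bar u+ty)$ equals $\bar u+h+h'$, with $\|h'\|\le Ct^2/\sqrt\alpha\le t$. Within distance $O(t)$ of $\bar u$ the gradient of $\Phi$ is $O(t)$. So (4) gives
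$$\Phi(F(\bar u+ty))-\Phi(\bar u)\ge c\alpha\theta^2t^2-Ct^3/\sqrt\alpha .$$
By (3), replacing $\bar u$ with $u$ changes the left side by at most $Ct^5\alpha^{-3/2}$. Since $\theta\ge\alpha$ and $t=c_0\alpha^4$, we obtain
$$\Phi(F(u+ty))-\Phi(u)\ge c\alpha^3t^2>3t^{10}.$$
This contradicts the hypothesis. ∎

### 4.3 Proof of Proposition 6

Take $\delta=t^{12}$. Run the second routine below for every seed and every $\ell\in\{2,\dots,r-1\}$.

> **Climb$(x)$.** Set $u=x/\|x\|$. While some $y\in\mathcal Y\cup\{0\}$ gives $\Phi(F(u+ty))\ge\Phi(u)+2t^{10}$, replace $u$ by $F(u+ty)/\|F(u+ty)\|$. Return $u$.
>
> **Peel$(y)$.** Set $x=y$. While $\|x\|\ge\theta/8$ and $\Phi(x)\ge2\alpha$, compute $z=\text{Climb}(x)$, record $z$, and replace $x$ by $x-\langle x,z\rangle z$.

All quantities are evaluated approximately, as in §4.1. Every vector that is normalized has norm at least $c\sqrt\alpha$. In particular, $\|F(u+ty)\|\ge\sqrt\alpha-Ct\ge\sqrt\alpha/2$ whenever $\Phi(u)\ge\alpha$. So each step is computed with error $O(\delta/\alpha^2)=O(t^{11})$. We analyse each step from the vector actually stored, with $u$ denoting its exact normalization.

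*Climb returns a source.* It is called only with $\|x\|\ge\theta/16$ and $\Phi(x)\ge\alpha$. Each move raises $\Phi$ by at least $t^{10}$, so there are at most $t^{-10}$ moves. At termination Lemma 8 applies, and the output is within $t^4$ of some $\pm e_b$.

*That source was present in $x$.* Suppose $|u_b|\le t$ before a move. After the move,
$$|u_b|\le2(3t)^\ell/\sqrt\alpha+O(t^{11})\le t.$$
Thus a small coordinate stays small. The returned index therefore satisfies $|x_b|\ge t\|x\|\ge t\theta/16$.

*Peel stops quickly.* An update replaces $x$ by $x-x_be_b+O(t^4)$. This lowers $\|x\|^2$ by at least $t^2\theta^2/256-Ct^4\ge t^3$. So there are at most $4t^{-3}$ updates.

*Every source is recorded.* Given $a$, choose $\ell$ with $|\kappa_{\ell a}|\ge\gamma$ and a seed with $|y_a|\ge\theta/2$. Suppose this run of Peel never records source $a$. Then $x_a$ changes by at most $4t^{-3}\cdot Ct^4\le\theta/4$ in total. At all times, therefore, $\theta/4\le\|x\|\le2$ and
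$$\Phi(x)\ge\gamma^2(\theta/8)^{2\ell}\ge4\alpha .$$
The loop could then never stop, a contradiction.

Two recorded vectors represent the same source exactly when their estimated inner product exceeds $1/2$ in absolute value. Keep one vector per source, and take $c_0$ small enough that $t^4\le\omega/2$.

*Sample count.* Run all seeds and all candidate moves in parallel. There are $O(t^{-13})$ rounds, in each of which all inputs depend only on earlier rounds. Use one fresh batch per round, shared by all its evaluations. The total sample size is
$$Ct^{-13}\delta^{-8}k\log p\le C\theta^{-C_0r}k\log p.$$
There are at most $C\delta^{-2}p^{O(k)}$ evaluations, each failing with probability at most $p^{-k/\delta}$. For small $c_0$, a union bound completes the proof. ∎

## 5. Stage 2: removing cross-talk

Condition on the success of Stage 1, and absorb the signs into the sources. Define
$$\bar A_b=\frac{A_b}{v_b\cdot A_b},\qquad U_{ab}=v_a\cdot\bar A_b,\qquad\nu_{\ell b}=\kappa_{\ell b}(v_b\cdot A_b)^{\ell+1}.$$
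Take $\omega$ to be a small constant depending on $r$ and $\gamma$. Then $\bar A_b$ is a multiple of $A_b$ by a factor in $[1/2,2]$, and $\max_\ell|\nu_{\ell b}|\ge\gamma/2$. The pair $(\nu,U)$ lies in
$$\mathcal D=\Big\{(\nu,U):\ |\nu_{\ell b}|\le2,\quad U_{aa}=1,\quad\sum_{b\ne a}U_{ab}^2\le\omega^2\quad\text{for all }\ell,a,b\Big\}.$$
Equation (1) becomes
$$g_\ell(v_a)=\sum_b\nu_{\ell b}U_{ab}^\ell\,\bar A_b.\tag{5}$$
We solve this system for all the $\bar A_b$ at once, from a single batch of size $N$. Let $\sqrt{C\log p/N}\le\tau\le c\omega^2$, and compute all the $\hat g_\ell(v_a)$ by Lemma 5 with accuracy $\tau$.

**Proposition 9.** In polynomial time one can compute vectors $\hat A_a$ such that, except with probability $1/(10p)$, for all $a$ and all $h\in\mathbb R^p$,
$$|h\cdot(\hat A_a-\bar A_a)|\le C\tau\|h\|_\Sigma+C\max_{b,\ell}|h\cdot(\hat g_\ell(v_b)-g_\ell(v_b))|.\tag{6}$$

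*Proof.* Put $\hat G^\ell_{ai}=v_i\cdot\hat g_\ell(v_a)$. By (5), Lemma 5 and a union bound, with the stated probability,
$$\hat G^\ell_{ai}=\nu_{\ell a}U_{ia}+R^\ell_{ai}(\nu,U)+O(\tau),\qquad R^\ell_{ai}(\nu,U):=\sum_{b\ne a}\nu_{\ell b}U_{ab}^\ell U_{ib}.$$
On $\mathcal D$ we have $|R^\ell_{ai}|\le2\omega^2$. So if $\ell_a$ maximizes $|\hat G^\ell_{aa}|$, then $|\nu_{\ell_aa}|\ge\gamma/3$.

Let $(\nu',U')\in\mathcal D$ be at entrywise maximum distance $E$ from $(\nu,U)$. Change the three factors in $R^\ell_{ai}$ one at a time. Use $|x^\ell-y^\ell|\le\ell(|x|+|y|)|x-y|$ on $[-1,1]$, and then Cauchy–Schwarz:
$$|R^\ell_{ai}(\nu',U')-R^\ell_{ai}(\nu,U)|\le E\Big(3\omega^2+2\ell\sum_{b\ne a}(|U_{ab}|+|U'_{ab}|)|U_{ib}|\Big)\le C\omega E.$$
The constant does not depend on $p$ or $\omega$.

Define an update of $(\nu',U')$ by
$$Y^\ell_{ai}=\hat G^\ell_{ai}-R^\ell_{ai}(\nu',U'),\qquad\nu''_{\ell a}=Y^\ell_{aa},\qquad U''_{ia}=Y^{\ell_a}_{ai}/Y^{\ell_a}_{aa}.$$
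The denominators have absolute value at least $\gamma/3-4\omega^2-C\tau\ge\gamma/4$. Hence $(\nu'',U'')$ has entrywise error at most $C(\tau+\omega E)$.

Replace it by a nearest point of $\mathcal D$ in the entrywise maximum norm. To do so, clip $\nu''$, and soft-threshold the off-diagonal part of each row of $U''$ at the smallest level that makes its norm at most $\omega$. This at most doubles the error. For small $\omega$ the new error is at most $E/2+C\tau$. Starting from $(0,I)$, after $O(\log(1/\tau))$ updates we obtain $(\hat\nu,\hat U)\in\mathcal D$ with entrywise error at most $C\tau$.

Let $P_{ab}=\nu_{\ell_ab}U_{ab}^{\ell_a}$, and define $\hat P$ in the same way from $(\hat\nu,\hat U)$. The diagonal entries of $\hat P$ have absolute value at least $\gamma/4$, and the off-diagonal part of each row has $\ell_1$-norm at most $2\omega^2$. By diagonal dominance, every row of $\hat P^{-1}$ has $\ell_1$-norm at most $C$.

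Moreover, $|\hat P_{ab}-P_{ab}|\le C\tau(|U_{ab}|+|\hat U_{ab}|)$. So every row of $\hat P-P$ has Euclidean norm at most $C\tau$.

Set $\hat A_a=\sum_b(\hat P^{-1})_{ab}\,\hat g_{\ell_b}(v_b)$. By (5),
$$\hat A_a-\bar A_a=\sum_b(\hat P^{-1})_{ab}\Big[\hat g_{\ell_b}(v_b)-g_{\ell_b}(v_b)+\sum_i(P-\hat P)_{bi}\bar A_i\Big].$$
Since $\sum_i(h\cdot\bar A_i)^2\le4\|h\|_\Sigma^2$, Cauchy–Schwarz gives (6). ∎

Take $\tau=\sqrt{C\log p/N}$. Consider any family of at most $3p^2$ directions $h$ that is independent of this batch. By (6) and Lemma 5, except with further probability $1/(10p)$,
$$|h\cdot(\hat A_a-\bar A_a)|\le C\tau\|h\|_\Sigma\quad\text{for all }a\text{ and all }h\text{ in the family}.\tag{7}$$
The directions $h=e_j$ give conclusion 2.

## 6. Stage 3: sparse equations and exact supports

Assume (E) and keep this value of $\tau$. Let $\mathbf X$ be the $N\times p$ data matrix of the last batch, and let $\hat\Sigma=\mathbf X^\top\mathbf X/N$. Put $m=\lfloor cN/\log p\rfloor$, which is at least $4k$. By Lemma 5, except with probability $1/(10p)$,
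$$\tfrac12\|h\|_\Sigma^2\le\|h\|_{\hat\Sigma}^2\le2\|h\|_\Sigma^2\quad\text{for all }m\text{-sparse }h.\tag{8}$$
Fix $a$, let $S=\operatorname{supp}w_a$, and define $Q$ with target $\hat A_a$. We first study the minimizer $z$ of $Q$ on the true support $S$.

**Lemma 10.** On the events (7) and (8), except with further probability $1/(10p)$, for every $a$ there is $c_a\in[1/4,4]$ with
$$\|z-c_aw_a\|_\infty\le C\tau,\qquad\|z-c_aw_a\|_\Sigma\le C\sqrt k\,\tau,\qquad\|\hat A_a-\hat\Sigma z\|_\infty\le C\tau.$$

*Proof.* Write $\hat A_a=c'A_a+\xi$, where $c'A_a=\bar A_a$ and $c'\in[1/2,2]$. Then $z=c'z_1+z_2$, where $z_1$ and $z_2$ are supported on $S$ and given there by
$$z_1=\hat\Sigma_{SS}^{-1}(A_a)_S,\qquad z_2=\hat\Sigma_{SS}^{-1}\xi_S .$$

*The term $z_2$.* Its $j$-th coordinate is $h\cdot\xi$ for $h=\hat\Sigma_{SS}^{-1}e_j$. By (8), $\|h\|_\Sigma^2\le4/\mu$. Likewise $(\xi-\hat\Sigma z_2)_j=h\cdot\xi$ for $h=e_j-\hat\Sigma_{SS}^{-1}\hat\Sigma_{Sj}$. This $h$ is an empirical regression residual of $e_j$, so $\|h\|_\Sigma\le2$.

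These directions are independent of the Stage 2 batch. We take them, for all $a$ and $j$, together with the $e_j$, as the family in (7). This gives
$$\|z_2\|_\infty\le C\tau,\qquad\|\xi-\hat\Sigma z_2\|_\infty\le C\tau,\qquad\|z_2\|_{\hat\Sigma}^2=\xi_S^\top\hat\Sigma_{SS}^{-1}\xi_S\le Ck\tau^2.$$

*The term $z_1$.* Let $V=\{v:\operatorname{supp}v\subseteq S,\ v\cdot A_a=0\}$. This is a hyperplane in $\mathbb R^S$ not containing $w_a$. For $v\in V$, the variable $v\cdot X$ does not involve $s_a$.

Let $\mathbf s=\mathbf Xw_a$ be the sample of $s_a$, and let $\Pi$ be the orthogonal projection onto $\mathbf XV$. Define $\zeta\in V$ by $\mathbf X\zeta=\Pi\mathbf s$. Both $z_1$ and $w_a-\zeta$ lie in $\mathbb R^S$ and are $\hat\Sigma$-orthogonal to $V$. Hence
$$z_1=c''(w_a-\zeta),\qquad c''=z_1\cdot A_a=(A_a)_S^\top\hat\Sigma_{SS}^{-1}(A_a)_S .$$
With $\Sigma$ in place of $\hat\Sigma$ the last expression equals $1$, so (8) gives $c''\in[1/2,2]$.

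Put $h_j=e_j-A_{ja}w_a$. It is $(k+1)$-sparse, with $h_j\cdot A_a=0$ and $\|h_j\|_\Sigma\le1$. Since $A_a-\hat\Sigma z_1$ vanishes on $S$,
$$(A_a-\hat\Sigma z_1)_j=h_j\cdot(A_a-\hat\Sigma z_1)=-c''N^{-1}\langle(I-\Pi)\mathbf Xh_j,\mathbf s\rangle .$$

Now condition on the samples of all sources other than $s_a$. This fixes $\Pi$, the vectors $\mathbf Xh_j$, and the restriction of $\mathbf X$ to $V$. The entries of $\mathbf s$ remain independent, centered and sub-Gaussian. Consider the following fixed linear functionals of $\mathbf s$:

* the coordinates $\zeta_j$;
* the numbers $N^{-1}\langle(I-\Pi)\mathbf Xh_j,\mathbf s\rangle$;
* the at most $k$ coordinates of $N^{-1/2}\Pi\mathbf s$ in an orthonormal basis of $\mathbf XV$.

By the sub-Gaussian tail bound and a union bound over all $a$ and $j$, each is at most $C\sqrt{\log p}$ times its norm as a functional. On (8), all these norms are at most $C/\sqrt N$. Therefore
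$$\|\zeta\|_\infty\le C\tau,\qquad\|A_a-\hat\Sigma z_1\|_\infty\le C\tau,\qquad\|\zeta\|_{\hat\Sigma}\le C\sqrt k\,\tau .$$
Combine the two terms and put $c_a=c'c''$. ∎

### Proof of Theorems 1 and 2(a)

Put $\lambda=C_1\tau$, where $C_1$ is large compared with the preceding constants.

> **Select.** Start with $T=\emptyset$. Add an index if this lowers $Q_T$ by at least $2\lambda^2$. Delete an index if this raises $Q_T$ by at most $\lambda^2$. When neither move is possible, return the minimizer $\hat w_a$ of $Q$ on $T$.

*Termination.* For $m$-sparse $h$, conclusion 2 and (E) give
$$|h\cdot\hat A_a|\le2\|h\|_\Sigma+C\tau\sqrt{m/\mu}\,\|h\|_\Sigma\le C\|h\|_\Sigma .$$
So $Q(h)\ge-C$. Each move lowers $Q_T+\frac32\lambda^2|T|$ by at least $\lambda^2/2$. Hence there are at most $C/\lambda^2\le m/4$ moves, and (8) applies to every vector below.

*Error.* Let $\rho=\hat A_a-\hat\Sigma\hat w_a$ and $\rho^z=\hat A_a-\hat\Sigma z$. They vanish on $T$ and on $S$, respectively. No addition is possible and $\hat\Sigma_{jj}\le2$, so $\|\rho\|_\infty\le2\lambda$. Deleting $j\in T$ costs at most $\hat w_{aj}^2\hat\Sigma_{jj}$. No deletion is possible, so $|\hat w_{aj}|\ge\lambda/\sqrt2$ for all $j\in T$.

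Put $\Delta=\hat w_a-z$, $n_+=|T\setminus S|$ and $n_-=|S\setminus T|$. Then $\lambda\sqrt{n_+}\le\sqrt2\|\Delta\|$. By Lemma 10,
$$\tfrac\mu2\|\Delta\|^2\le\|\Delta\|_{\hat\Sigma}^2=\Delta\cdot(\rho^z-\rho)\le\big(C\tau\sqrt{n_+}+2\lambda\sqrt{n_-}\big)\|\Delta\| .$$
The term with $n_+$ is at most $(C/C_1)\|\Delta\|^2$, which is at most $\frac12\|\Delta\|_{\hat\Sigma}^2$ for large $C_1$. It follows that
$$\|\Delta\|+\|\Delta\|_\Sigma\le C\lambda\sqrt{n_-}.\tag{9}$$
Since $n_-\le k$, this and Lemma 10 prove conclusion 1.

*Supports.* If $n\ge C\beta^{-2}\log p$, Lemma 10 gives $|z_j|\ge\beta/8$ on $S$. Then $\|\Delta\|\ge(\beta/8)\sqrt{n_-}$. For a large enough constant in the sample size, this contradicts (9) unless $n_-=0$. In that case (9) gives $\Delta=0$, so $\hat w_a=z$ has support exactly $S$. This proves conclusion 3.

The failure probabilities total less than $1/p$. Stages 2 and 3 take polynomial time, and Stage 1 takes time $p^{O(q)}\operatorname{poly}(n)$. ∎

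### Proof of Theorem 2(b)

Stage 1 with $q=k$ and Stage 2 do not use (E). Run Stage 2 with $\tau=\sqrt{Ck\log p/N}$, and write $\bar A_a=c_a\Sigma w_a$ with $c_a\in[1/2,2]$. By (6) and the uniform part of Lemma 5, we have (8) and
$$|h\cdot(\hat A_a-c_a\hat\Sigma w_a)|\le C\tau\|h\|_\Sigma\quad\text{for all }a\text{ and all }2k\text{-sparse }h.$$
Let $\tilde w_a$ minimize $Q$ over all $k$-sparse vectors, and put $\Delta=\tilde w_a-c_aw_a$. The inequality $Q(\tilde w_a)\le Q(c_aw_a)$ reads
$$\|\Delta\|_{\hat\Sigma}^2\le2\Delta\cdot(\hat A_a-c_a\hat\Sigma w_a).$$
Hence $\|\Delta\|_{\hat\Sigma}\le C_2\tau$ for a constant $C_2$.

Return a sparsest vector $\hat w_a$ within $\hat\Sigma$-distance $C_2\tau$ of $\tilde w_a$. Since $c_aw_a$ is a candidate, $\hat w_a$ has no more nonzero entries than $w_a$. By (8), $\|\hat w_a-c_aw_a\|_\Sigma\le C\tau$, which is conclusion 1. If $C\tau<\beta_0/2$, the support of $\hat w_a$ must contain that of $w_a$, so the two are equal. ∎

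## 7. Visibility and lower bounds

**Proof of Proposition 3.** (a) Let $z$ be a 2-sparse unit vector and put $v=W^\top z$. Then $v$ is $2k$-sparse and $\|v\|_\Sigma=1$, so $\|v\|_1\le\sqrt{2k/\mu}$. The claim follows from $1=v\cdot Az\le\|v\|_1\|Az\|_\infty$.

(b) For $0<\eta<1$, the matrix $\eta B$ is diagonally similar to a strict contraction $B'$. If $y=(I-B')x$, then $\|x-y\|\le\|x\|$, so $y^\top(I-B')^{-1}y\ge\|y\|^2/2$. Every principal $2\times2$ submatrix of $(I-B')^{-1}$ therefore has symmetric part at least $I/2$, and hence determinant at least $1/4$.

Diagonal similarity preserves principal minors. Letting $\eta\uparrow1$ gives the same bound for $(I-B)^{-1}$.

Now $A=(I-B)^{-1}\operatorname{diag}(\sigma)$, and $\sigma_a^{-1}=W_{aa}\le\mu^{-1/2}$. So $\det A_{HH}\ge\mu/4$ for every two-element set $H$. The rows of $A$ are unit vectors, so $\|A_{HH}\|_{\rm op}\le\sqrt2$. The smallest singular value of $A_{HH}$ is thus at least $\mu/(4\sqrt2)$. This gives $\|Az\|_\infty\ge\mu/8$ for every unit $z$ supported on $H$.

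Suppose $|B|$ has spectral radius at most $1$. Add $\eta>0$ to every entry of $|B|$, and let $x,y$ be right and left Perron vectors of the resulting matrix $P$. For $D=\operatorname{diag}(\sqrt{y_i/x_i})$, the positive vector $(\sqrt{x_iy_i})_i$ is both a left and a right Perron vector of $DPD^{-1}$. So $\|DPD^{-1}\|_{\rm op}$ equals the spectral radius of $P$, and it bounds $\|DBD^{-1}\|_{\rm op}$. Letting $\eta\downarrow0$ shows that $B$ is damped.

(c) For a cycle-disjoint graph, $|B|$ has spectral radius at most $1$ exactly when every cycle has weight product at most $1$ in absolute value. Reverse each cycle that violates this, by solving each of its equations for the preceding variable on the cycle. This inverts the product and keeps the cycles disjoint. It changes $W$ only by permuting rows and changing signs, so $\theta_*$ is unchanged. Now apply (b). ∎

**Proof of Proposition 4.** This is the standard Fano argument for sparse regression [16]. Give every source the law of $(\xi+Z)/\sqrt2$, where $\xi$ is a standardized Bernoulli$(1/4)$ variable and $Z$ is an independent standard normal. This law satisfies (N) with $r=3$. By data processing, its shift by $x$ has Kullback–Leibler divergence at most $x^2$ from it.

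For $b\in\mathbb R^{p-1}$ with $\|b\|\le1/2$, let $P_b$ be the model
$$X_j=s_j\ \ (j<p),\qquad X_p=\sum_{j<p}b_jX_j+s_p .$$
Its correlation matrix has smallest eigenvalue at least $1/2$, and $\mathrm{KL}(P_b\|P_0)\le\|b\|^2$. By Fano's inequality, identifying $b$ among $J$ candidates of norm $\eta$, with probability at least $1/2$, requires
$$n\eta^2+\log2\ge\tfrac12\log J.$$

For (a), take $b=\beta e_j$ for $j<p$. These give $p-1$ inequivalent graphs, each with smallest standardized coefficient $\beta$.

For (b), the sparse Varshamov–Gilbert bound [16] gives $e^{cd\log p}$ vectors that are $d$-sparse, have norm $\eta$, and are pairwise at distance at least $c\eta$. Take $\eta^2$ to be a small constant times $d\log p/n$, so that they cannot be identified.

In the units of the display above, the rows of $W$ are $e_1,\dots,e_{p-1}$ and $(-b,1)$, and the $\Sigma$-norm is within a constant factor of the Euclidean norm. Suppose conclusion 1 held with error a small enough constant times $\eta$. Take the output with the largest last coordinate in absolute value, and divide it by that coordinate. The result would identify $b$, a contradiction. ∎

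## 8. Limitations

The results determine orders of magnitude. The constants in Stage 1 are very large and have not been optimized; the proof gives $C_0<900$. I make no claim about practical performance. The model assumes sub-Gaussian noise and no latent confounders.

For undamped feedback with growing $d$, a gap remains between the $d\log p$ samples of Theorem 2 and the $d^{O(r)}\log p$ samples of Theorem 1. I do not prove that this gap is necessary. Some gap is plausible, because the case $d=p-1$ is ordinary ICA. There, Auddy and Yuan [17] show that linear sample size is statistically sufficient, while low-degree polynomial algorithms need nearly quadratic sample size.
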